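# Solving $k$-SUM with small queries takes many queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-SUM problem asks whether some $k$ of $n$ real numbers sum to zero. Its linear decision tree complexity is $\Theta(n^{\lceil k/2\rceil})$ if a query may involve $k$ input numbers, and $\tilde O(n)$ if it may involve $2k$. We determine the complexity for all query sizes in between, up to a factor $\tilde O(n)$. For fixed $k$ and $k\le s<2k$, queries of size $s$ require depth
$$\Omega\big(n^{k-\lfloor s/2\rfloor}\big),$$
and depth $\tilde O(n^{k-\lfloor s/2\rfloor+1})$ suffices. The previous lower bound, due to Ailon and Chazelle (2005), has an exponent below $1/\delta$ when $s=(1+\delta)k$, whereas ours is at least $(1-\delta)k/2$. Our bound also holds for randomized trees whose queries are polynomials of arbitrary degree in $s$ variables. It follows that the depth can be a polynomial of degree independent of $k$ if and only if $s\ge 2k-O(1)$.

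We also treat $k$ growing with $n$. When $k$ is a small constant fraction of $n$, queries of size $1.99k$ require depth $2^{\Omega(n)}$, although queries of size $2k$ allow polynomial depth.

## 1 Introduction

In the $k$-SUM problem we receive $n$ real numbers and must decide whether $k$ of them have sum zero. The problem is a parameterized form of subset-sum and one of the reference problems of fine-grained complexity. Meeting in the middle solves it in time $\tilde O(n^{\lceil k/2\rceil})$, where $\tilde O$ hides polylogarithmic factors. This exponent was lowered only very recently, first for $k=3$ [2] and then for odd $k$ [7].

Unconditional lower bounds are known for decision trees, and they depend on the *size* of the queries, that is, on how many input numbers one query may involve. Erickson [9] showed that linear queries of size $k$ require depth $\Omega(n^{\lceil k/2\rceil})$. Queries of unrestricted size give a depth whose exponent does not depend on $k$ [15, 14, 6, 10]. Kane, Lovett and Moran [13] reached depth $O(kn\log^2 n)$ with queries of size only $2k$.

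Cardinal, Iacono and Ooms [6] asked how the number of queries depends on their size. In particular, they asked whether small queries still allow a depth that is a polynomial independent of $k$. After [13], the range that remains is $k<s<2k$. The lower bound of Ailon and Chazelle [1] for this range has exponent roughly $(2k-s)/(s-k+1)$. It leaves open whether queries of size $1.01k$ give a fixed polynomial depth, and whether queries of size $1.5k$ give near-linear depth for large $k$. We show that neither is the case.

### 1.1 Our results

Throughout, $2\le k\le s<2k$, and we write
$$r=k-\lfloor s/2\rfloor .$$

Our main result, Theorem 4 in Section 3, is a lower bound of $\Omega(n^r)$ for fixed $k$. It allows randomization and polynomial queries of any degree. For $s=k$ it gives a short proof of Erickson's bound in this stronger model.

In Section 4 we let $k$ grow with $n$. A second construction gives the lower bound $(n/k)^{\Omega(r)}$, which remains effective when $k$ is linear in $n$. The bound of [1] is trivial for $k\ge n^{1/3}$, even when $s=k$.

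In Section 5 we observe that [13] yields the upper bound $O(k^2n\log^2n\cdot(9n/k)^r)$. Thus the first lower bound has the right exponent up to an additive $1$. The second has the right exponent up to a constant factor, apart from a fixed polynomial overhead. We also show that a small number of large queries is not enough to escape the lower bound. Table 1 lists some special cases.

| query size $s$ | previous lower bound | Theorem 4 | upper bound |
|---|---|---|---|
| $k$ | $k/2$ | $k/2$ | $k/2$ |
| $k+1$ | below $(k-1)/2$ | $k/2$ | $k/2$ |
| $k+2$ | below $(k-2)/4$ | $k/2-1$ | $k/2$ |
| $3k/2$ | $1$ | $k/4$ | $k/4+1$ |
| $2k-3$ | $1$ | $2$ | $3$ |

**Table 1.** Exponent of $n$ in the depth of $s$-linear decision trees for $k$-SUM, for a large constant $k$ divisible by $4$. Logarithmic factors are ignored.

We do not close the remaining factor $\tilde O(n)$ in general. In particular, for $s\in\{2k-2,2k-1\}$ our lower bound is only linear.

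## 2 Definitions and previous work

### 2.1 Definitions

Let $[n]=\{1,\dots,n\}$.

**Problem ($k$-SUM).** The input is $q\in\mathbb R^n$. The answer is "yes" if $q_{i_1}+\dots+q_{i_k}=0$ for some $i_1,\dots,i_k\in[n]$.

Our lower bounds hold whether or not the indices are required to be distinct.

We identify a vector $c\in\mathbb R^n$ with the linear *form* $x\mapsto c\cdot x$. Its size is its number of nonzero coefficients. A *$k$-SUM form* is a sum of $k$ standard unit vectors, not necessarily distinct. Signs take values in $\{-,0,+\}$.

An *$s$-variate decision tree* is a finite ternary tree whose leaves are labeled "yes" or "no". Each internal node branches on the sign of a real polynomial in at most $s$ of the input numbers. Degrees and coefficients are unrestricted. If all the polynomials have degree at most one, the tree is *$s$-linear*.

A *randomized* tree of depth $d$ is a probability distribution over trees of depth at most $d$. On each input it must be correct with probability at least $2/3$.

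### 2.2 Previous results

Dietzfelbinger [8] proved lower bounds for sorting sums by direct comparisons. Erickson settled the case of minimal query size, with an upper bound based on a technique of Fredman [11].

**Theorem 1 (Erickson [9]).** *For fixed $k$, the smallest depth of a $k$-linear decision tree for $k$-SUM is $\Theta(n^{\lceil k/2\rceil})$.*

Ailon and Chazelle recast the argument in terms of error-correcting codes and extended it to larger queries.

**Theorem 2 (Ailon and Chazelle [1]).** *For $s>k$, an $s$-linear decision tree for $k$-SUM has depth*
$$\Omega\Big((nk^{-3})^{\frac{2k-s}{2\lceil (s-k+1)/2\rceil}(1-\varepsilon_k)}\Big),$$
*where $\varepsilon_k>0$ and $\varepsilon_k\to0$ as $k\to\infty$.*

This result is sometimes summarized as a superlinear bound for all $s<2k$. The displayed exponent, however, is below $1$ as soon as $s\ge(3k-1)/2$.

On the side of upper bounds, Grønlund and Pettie [12] obtained depth $\tilde O(n^{k/2})$ for odd $k$ with queries of size $2k-2$. The near-linear bound for size $2k$ follows from the next theorem, which we use in Section 5.

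**Theorem 3 (Kane, Lovett and Moran [13]).** *Let $\mathcal F$ be a finite set of forms with integer coefficients of absolute value at most $A$. The signs of all $c\cdot q$, $c\in\mathcal F$, can be determined by a decision tree of depth $O(n\log(nA)\log|\mathcal F|)$ that only queries forms $c$ and $c-c'$ with $c,c'\in\mathcal F$.*

## 3 Query complexity for fixed $k$

**Theorem 4.** *Let $2\le k\le s<2k$ and $r=k-\lfloor s/2\rfloor$. Every $s$-variate decision tree for $k$-SUM has depth at least $\lfloor n/k^{r+1}\rfloor^r$. Every randomized one has depth at least one third of this.*

### 3.1 Proof outline

As in [9, 1], we build one negative instance and many positive instances, such that each query separates at most one positive instance from the negative one. All of them are small perturbations of a highly degenerate point. The use of quadratic perturbations also goes back to [9].

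We describe the degenerate point through the subspace $U$ of forms that vanish on it. A form outside $U$ does not notice a small perturbation. So we need a subspace that contains many $k$-SUM forms, and in which every form of size at most $s$ is nearly useless.

The new ingredient is the choice of $U$. We split the variables into $k$ blocks and require the first three moments of a form, taken block by block, to lie in Reed–Solomon codes. We then use the fact that the square of a Reed–Solomon codeword is a codeword of twice the degree, a fact familiar from multiplication in secret sharing [4].

### 3.2 The adversary

The following lemma reduces the lower bound to a statement about linear forms, even though the queries are polynomials.

**Lemma 5.** *Let $U\subseteq\mathbb R^n$ be a linear subspace and $W$ a finite set. Let $y^*$ and $y^w$, $w\in W$, be vectors of $\mathbb R^n$ with the following properties.*

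- *(a) Every $k$-SUM form $c\in U$ satisfies $c\cdot y^*\ne0$.*
- *(b) For every $w\in W$, some $k$-SUM form $c\in U$ of size $k$ satisfies $c\cdot y^w=0$.*
- *(c) For every $c\in U$ of size at most $s$, at most one $w\in W$ satisfies $\operatorname{sign}(c\cdot y^w)\ne\operatorname{sign}(c\cdot y^*)$.*

*Then every $s$-variate decision tree for $k$-SUM has depth at least $|W|$, and every randomized one has depth at least $|W|/3$.*

*Proof.* Let $V=U^\perp$. For $p\in V$ and $\varepsilon>0$, consider the inputs
$$q^*=p+\varepsilon y^*,\qquad q^w=p+\varepsilon y^w .$$
By (b), every $q^w$ is a positive instance. For almost every $p\in V$, none of the finitely many $k$-SUM forms outside $U$ vanishes at $p$. By (a), $q^*$ is then a negative instance for all small $\varepsilon$.

*What $s$ variables can see.* Fix $S\subseteq[n]$ with $|S|\le s$, and let $U_S$ be the space of forms in $U$ supported on $S$. Define linear functionals on $U_S$ by $\ell_*(c)=c\cdot y^*$ and $\ell_w(c)=c\cdot y^w$. Call $w$ *exceptional* for $S$ if there is no $\lambda>0$ with $\ell_w=\lambda\ell_*$.

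We claim that at most one $w$ is exceptional. Suppose that $w\ne w'$ both are. In each of the following cases we find a form $c\in U_S$ that contradicts (c).

- If $\ell_*=0$, then $\ell_w$ and $\ell_{w'}$ are nonzero. Take $c$ outside both kernels.
- If $\ell_*\ne0$ and neither $\ell_w$ nor $\ell_{w'}$ is a multiple of $\ell_*$, then both are nonzero on $\ker\ell_*$. Take $c\in\ker\ell_*$ outside both kernels.
- Otherwise $\ell_*\ne0$ and one of the two, say $\ell_w$, is a nonpositive multiple of $\ell_*$. The other is either such a multiple or independent of $\ell_*$. Either way, we can take $c$ with $\ell_*(c)=1$ and $\ell_{w'}(c)\le0$.

If $w$ is not exceptional, then $y^w-\lambda y^*$ lies in $U_S^\perp=V+\mathbb R^{[n]\setminus S}$ for some $\lambda>0$. Hence there is $v_w\in V$ such that
$$y^w \text{ and } v_w+\lambda y^* \text{ agree on } S. \tag{1}$$

*Polynomial queries.* Let $P$ be a polynomial in the variables of $S$. Define the polynomial $F(v,t)=P(v+ty^*)$ on $V\times\mathbb R$. By (1), for every nonexceptional $w$,
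$$P(q^*)=F(p,\varepsilon),\qquad P(q^w)=F(p+\varepsilon v_w,\varepsilon\lambda).$$
If $F$ is identically zero, both values are zero. Otherwise write $F(v,t)=t^aG(v,t)$, where $G(\cdot,0)$ is not identically zero on $V$. For almost every $p$ we have $G(p,0)\ne0$. For all small $\varepsilon$, both values then have the sign of $G(p,0)$.

*Counting.* Call $(p,\varepsilon)$ *good* for a tree $T$ if $q^*$ is a negative instance and each node of $T$ separates at most one $q^w$ from $q^*$. A tree has finitely many nodes. So for every $T$ and almost every $p$, the pair $(p,\varepsilon)$ is good for all small $\varepsilon$.

If the pair is good and $T$ has depth at most $d$, then at most $d$ of the inputs $q^w$ leave the path followed by $q^*$. In a correct deterministic tree all of them must leave it, so $d\ge|W|$.

Now let $T$ be drawn from a randomized tree of depth $d$, and let $p$ be an independent standard Gaussian vector in $V$. For each $p$ for which $q^*$ is negative, and each $w$, the outputs on $q^*$ and $q^w$ differ with probability at least $1/3$. Summing over $w$ gives
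$$\Pr[q^*\text{ is negative}]\cdot|W|/3\ \le\ d+|W|\cdot\Pr[(p,\varepsilon)\text{ is not good for }T].$$
Let $\varepsilon\to0$. By dominated convergence, the first probability tends to $1$ and the second to $0$. ∎

### 3.3 Finding a subspace

Let $m=\lfloor n/k\rfloor$. We form $k$ *blocks* of $m$ variables, and index these variables by pairs $(j,u)$ with $j\in[k]$ and $u\in\{0,\dots,m-1\}$. The *moments* of a form $c$ in block $j$ are
$$\mu_0(j)=\sum_u c_{j,u},\qquad \mu_1(j)=\sum_u c_{j,u}\,u,\qquad \mu_2(j)=\sum_u c_{j,u}\,u^2 .$$

Let $U$ be the set of forms, supported on the blocks, for which there are real univariate polynomials $g_0,g_1,g_2$ with
$$\deg g_e\le e(r-1)\quad\text{and}\quad \mu_e(j)=g_e(j)\qquad(e\in\{0,1,2\},\ j\in[k]).$$
This is a linear subspace. Note that $g_0$ is a constant.

Let $M=\lfloor n/k^{r+1}\rfloor$, which we may assume is positive. Let $W$ be the set of the $M^r$ polynomials of degree at most $r-1$ with coefficients in $\{0,\dots,M-1\}$. For $w\in W$ and $j\in[k]$, the value $w(j)$ is an integer with $0\le w(j)<Mk^r\le m$. The perturbations are
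$$y^*_{j,u}=u^2+1,\qquad y^w_{j,u}=(u-w(j))^2,$$
and they are zero outside the blocks.

**Lemma 6.** *Let $c\in U$ have size at most $s$.*

1. *If $g_0=0$, then $c\cdot y^w=c\cdot y^*$ for all $w\in W$.*
2. *If $g_0=1$, then $c\cdot y^*>0$, and $c\cdot y^w=\sum_{j=1}^k(g_1(j)-w(j))^2$ for all $w\in W$.*

*Proof.* Expanding the squares gives
$$c\cdot y^*=\sum_j\big(g_2(j)+g_0\big),\qquad c\cdot y^w=\sum_j\big(g_2(j)-2w(j)g_1(j)+w(j)^2g_0\big).\tag{2}$$

Suppose that $g_0=0$. The coefficients in each block sum to zero, so $c$ uses at least two variables of every block that it touches. It therefore touches at most $\lfloor s/2\rfloor=k-r$ blocks. Thus $g_1$ has at least $r$ roots, and $g_1=0$. The two expressions in (2) coincide.

Suppose that $g_0=1$. Then $c$ touches every block. If it uses exactly one variable in $a$ of the blocks, then $a+2(k-a)\le s$, so
$$a\ \ge\ 2k-s\ \ge\ 2r-1 .$$
In such a block, the single variable $(j,u)$ has coefficient $1$. Hence $g_1(j)=u$ and $g_2(j)=u^2$. The polynomial $g_2-g_1^2$ has degree at most $2r-2$ and at least $2r-1$ roots, so $g_2=g_1^2$. Substituting in (2) proves the claim. ∎

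### 3.4 Assembling the pieces

*Proof of Theorem 4.* We check the hypotheses of Lemma 5.

The coefficients of a $k$-SUM form add up to $k$. If the form lies in $U$, it therefore has $g_0=1$, and (a) follows from Lemma 6.

For $w\in W$, the $k$-SUM form $\sum_j x_{j,w(j)}$ lies in $U$, with $(g_0,g_1,g_2)=(1,w,w^2)$. It vanishes at $y^w$, which gives (b).

For (c), let $c\in U$ have size at most $s$. If $g_0=0$, no $w$ changes the sign. Otherwise we may divide $c$ by $g_0$. Then $c\cdot y^*>0$, and $c\cdot y^w>0$ unless $w$ and $g_1$ agree on $[k]$. Since $k\ge r$, this forces $w=g_1$.

Lemma 5 now applies with $|W|=M^r$. ∎

The proof never counts more than two variables per block. Consider the version of $k$-SUM with $k$ separate lists, and take the lists as blocks. The bound then persists if a query that uses $n_j$ numbers of list $j$ is only required to satisfy $\sum_j\min(n_j,2)\le s$. For example, arbitrary polynomial queries on any $k-r$ whole lists may be allowed.

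**Corollary 7.** *Fix $j\ge1$ and $2j\le s<4j$. Sorting the sums $X_1+\dots+X_j$ of $j$ lists of $n$ reals, with ties identified, requires $\Omega(n^{2j-\lfloor s/2\rfloor})$ $s$-variate queries, even with randomization. In particular, Fredman's $O(n^2)$ comparisons for sorting $X+Y$ [11] are optimal among all $5$-variate trees.*

*Proof.* Given $q\in\mathbb R^{\lfloor n/2\rfloor}$, let every list contain the entries of $q$ and of $-q$. The sorted order tells whether a sum of $j$ entries of $q$ equals a sum of $j$ entries of $-q$. This solves $2j$-SUM without increasing the query size. ∎

## 4 Query complexity for growing $k$

Integer polynomials of high degree take large values, which is why Theorem 4 loses a factor $k^{r(r+1)}$. For large $k$ we use a different subspace.

**Theorem 8.** *There are absolute constants $C,\eta>0$ with the following property. Let $2\le k\le s<2k$ and $r=k-\lfloor s/2\rfloor$, and suppose that $n/k\ge(2k/r)^C$. Then every randomized $s$-variate decision tree for $k$-SUM has depth at least $\frac13(n/k)^{\eta r}$.*

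We replace the Reed–Solomon code by a real code with many binary words. The role of the identity $g_2=g_1^2$ is taken by the null space property of expander matrices, due to Berinde et al. [5]. We write $z_Z$ for the restriction of $z$ to the coordinates in $Z$. The next lemma is proved in Appendix A.

**Lemma 9.** *There are absolute constants $\alpha\in(0,1)$ and $D_0\ge1$ such that for every $D\ge D_0$ there are a matrix $H$ with $D$ columns and a vector $h$ with the following properties.*

1. *The set $W=\{w\in\{0,1\}^D: Hw=h\}$ has at least $2^{D/2}$ elements.*
2. *If $z\in\mathbb R^D$ satisfies $Hz=0$, and $|Z|\le\alpha D$, then $\|z_Z\|_1\le\|z\|_1/3$.*

Each block will see a few of the $D$ coordinates, as in the distance amplification of Alon et al. [3]. Set
$$b=\lfloor\log_2(n/k)\rfloor,\qquad D=\lfloor\alpha rb/2\rfloor .$$
If $C$ is large enough, the hypothesis of Theorem 8 gives $\alpha b/2\ge\ln(ek/r)$ and $D\ge D_0$.

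**Lemma 10.** *There are sets $S_1,\dots,S_k\subseteq[D]$ of size at most $b$ such that any $r$ of them together cover all but at most $\alpha D$ elements of $[D]$.*

*Proof.* Let each set consist of $b$ independent uniform samples. The probability that $r$ given sets all miss a given set of size greater than $\alpha D$ is at most $e^{-\alpha rb}$. The number of choices is at most $(ek/r)^r2^D<e^{\alpha rb}$. ∎

*Proof of Theorem 8.* Block $j$ has one variable $(j,u)$ for each $u\in\{0,1\}^{S_j}$. This uses at most $k2^b\le n$ variables. Let $U$ be the subspace of forms $c$, supported on the blocks, for which there are $\gamma\in\mathbb R$ and $z\in\mathbb R^D$ with
$$Hz=\gamma h,\qquad \sum_u c_{j,u}=\gamma,\qquad \sum_u c_{j,u}\,u=z_{S_j}\qquad(j\in[k]).$$

Let $I=S_1\cup\dots\cup S_k$, and partition $I$ into sets $I_j\subseteq S_j$. Let $y^*$ be the all-ones vector. For $w\in W$, let $y^w_{j,u}$ count the coordinates of $I_j$ on which $u$ and $w$ differ:
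$$y^w_{j,u}=\sum_{i\in I_j}(1-2w_i)(u_i-w_i).$$
Outside the blocks, $y^w$ is zero. For $c\in U$ with witnesses $\gamma$ and $z$, we get
$$c\cdot y^*=k\gamma,\qquad c\cdot y^w=\sum_{i\in I}(1-2w_i)(z_i-\gamma w_i).\tag{3}$$

Hypothesis (a) of Lemma 5 is immediate. For (b), take in each block the variable with $u=w_{S_j}$. The resulting $k$-SUM form lies in $U$, with $\gamma=1$ and $z=w$, and it vanishes at $y^w$.

For (c), let $c\in U$ have size at most $s$, and fix its witnesses.

If $\gamma=0$, then $c$ touches at most $k-r$ blocks, as in Lemma 6. By Lemma 10, $z$ vanishes outside a set of at most $\alpha D$ coordinates. Since $Hz=0$, Lemma 9 gives $z=0$. Both expressions in (3) are zero.

Otherwise we may assume that $\gamma=1$, so $c\cdot y^*>0$. The form uses a single variable in at least $2k-s\ge r$ blocks, and in each of these blocks $z_{S_j}$ is a binary vector. By Lemma 10, there is a set $Z$ with $|Z|\le\alpha D$ such that every $i\notin Z$ belongs to $I$ and has $z_i\in\{0,1\}$.

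The term of such an $i$ in (3) equals $|z_i-w_i|$. Every other term is at least $-|z_i-w_i|$. Since $H(z-w)=0$, Lemma 9 gives
$$c\cdot y^w\ \ge\ \|z-w\|_1-2\|(z-w)_Z\|_1\ \ge\ \tfrac13\|z-w\|_1 .$$
This is positive unless $w=z$, which proves (c).

Finally, $|W|\ge2^{D/2}\ge2^{\alpha rb/8}\ge(n/k)^{\alpha r/16}$. ∎

## 5 Query size

We now compare the lower bounds with what small queries can achieve. The upper bound is a direct application of Theorem 3.

**Theorem 11.** *For $k\le n$ and $k\le s<2k$, there is an $s$-linear decision tree for $k$-SUM of depth $O(k^2n\log^2n\cdot(9n/k)^r)$.*

*Proof.* Split $[n]$ into $g=\lfloor k/r\rfloor$ groups of size at most $\lceil n/g\rceil$. Every $k$-tuple has $r$ indices, counted with multiplicity, in a common group. Since $gr\ge k/2$, the number of multisets of $r$ indices from a common group is at most
$$g\binom{\lceil n/g\rceil+r-1}{r}\ \le\ k\big(e(2n/k+1)\big)^r\ \le\ k(9n/k)^r .$$

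For each such multiset, apply Theorem 3 to the $k$-SUM forms that contain it. This takes $O(kn\log^2n)$ queries. A query $c$ has size at most $k\le s$. In a query $c-c'$ the $r$ common terms cancel, so its size is at most $2(k-r)\le s$. ∎

Theorems 3, 4 and 11 answer the question of [6] on depths that are polynomial independently of $k$.

**Corollary 12.** *For fixed $k\le s<2k$, the optimal depth for $k$-SUM lies between $\Omega(n^r)$ and $O(n^{r+1}\log^2n)$. This holds for $s$-linear and for $s$-variate trees, deterministic or randomized. Consequently, queries of size $s(k)\ge k$ allow depth $O(n^a)$, for some $a$ independent of $k$, if and only if $2k-s(k)$ is bounded above.*

If $s\le(2-\delta)k$, then $r\ge\delta k/2$ and $2k/r\le4/\delta$. Theorem 8 then gives an exponential gap.

**Corollary 13.** *For every $\delta\in(0,1)$ there is $\rho>0$ such that, for $k=\lfloor\rho n\rfloor$, randomized trees with queries of size at most $(2-\delta)k$ need depth $2^{\Omega(n)}$ to solve $k$-SUM. By Theorem 3, linear queries of size $2k$ allow depth $O(n^2\log^2n)$.*

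One may also let a tree exceed the size limit on a few queries.

**Theorem 14.** *Let $B\ge1$ be an integer. Suppose that a deterministic linear decision tree for $k$-SUM has at most $B$ queries of size greater than $s$ on each path. Then its depth is at least $B\lfloor n/(2Bk^{r+1})\rfloor^r$.*

*Proof.* Take $2B$ disjoint copies of the construction of Section 3.3, each on $\lfloor n/(2B)\rfloor$ variables. Let $U'$ be the direct sum of their subspaces. Consider the finite set consisting of the queries of the tree and the $k$-SUM forms. Call a member *tight* if it has no constant term and lies in $U'$. Choose $p\in(U')^\perp$ at which no other member vanishes.

A tight form has components $c_1,\dots,c_{2B}\in U$. Call a component *null* if it is orthogonal to $y^*$ and to every $y^w$. By Lemma 6, a component of size at most $s$ that is orthogonal to $y^*$ is null.

Let $\bar y=y^*+\sum_w\theta_wy^w$, with small generic coefficients $\theta_w$. Every non-null component $c_i$ of a tight form then has $c_i\cdot\bar y\ne0$. If the component has size at most $s$, this value has the sign of $c_i\cdot y^*$.

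Let
$$q^*=p+(\varepsilon\bar y,\varepsilon^2\bar y,\dots,\varepsilon^{2B}\bar y),$$
and obtain $q^{i,w}$ by replacing the $i$th occurrence of $\bar y$ with $y^w$. For small $\varepsilon$, the input $q^*$ is negative and every $q^{i,w}$ is positive.

A query that is not tight, or whose components are all null, has the same sign on all these inputs. For any other query, let $i$ be the index of its first non-null component. The query can separate from $q^*$ only inputs $q^{i,w}$ with this index $i$. If it has size at most $s$, it separates at most one of them.

On the path of $q^*$, the large queries account for at most $B$ copies. The positive inputs of the remaining copies number at least $B|W|$, and each needs a query of its own. ∎

For fixed $k\ge3$, take $s=2k-3$, so that $r=2$. It follows that every linear decision tree of depth $n^{1+o(1)}$ for $k$-SUM has a path with $n^{1-o(1)}$ queries of size at least $2k-2$.

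## A Proof of Lemma 9

Choose $\beta\in(0,1)$ so small that, with $R=\lceil\beta D\rceil$,
$$\binom{32D+R}{R}\ \le\ (33eD/R)^R\ \le\ 2^{D/2}$$
for all large $D$.

*The graph.* Build a bipartite multigraph with $D$ left vertices and $R$ right vertices. Each left vertex has $32$ edges, whose right endpoints are independent and uniform. Given a set $J$ of $j$ left vertices and an order on its edges, call an edge *repeated* if an earlier one has the same right endpoint. The number of repeated edges does not depend on the order.

Conditioned on the earlier edges, an edge is repeated with probability at most $32j/R$. The probability that some set of size $j$ has at least $4j$ repeated edges is therefore at most
$$\Big(\frac{eD}{j}\Big)^j\,2^{32j}\Big(\frac{32j}{R}\Big)^{4j}\ \le\ \Big(e\,2^{32}(32/\beta)^4(j/D)^3\Big)^j .$$
For a small enough constant $\alpha$, this is at most $4^{-j}$ for all $1\le j\le2\alpha D$. These bounds sum to less than $1$. We can thus fix a graph in which every set of $j\le2\alpha D$ left vertices has at most $4j$ repeated edges. Let $H$ be its $R\times D$ adjacency matrix, with multiplicities.

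*First property.* For $w\in\{0,1\}^D$, the vector $Hw$ has nonnegative integer entries with sum at most $32D$. There are at most $\binom{32D+R}{R}\le2^{D/2}$ such vectors. One of them, which we call $h$, has at least $2^{D/2}$ binary preimages.

*Second property.* We follow [5]. Let $Hz=0$ and $\kappa=\lfloor\alpha D\rfloor$, which is positive for large $D$. Order the left vertices by decreasing $|z_i|$. Cut this list into consecutive groups $J_0,J_1,\dots$ of size $\kappa$, the last possibly smaller. It suffices to bound $a=\|z_{J_0}\|_1$.

Order the edges according to their left endpoints, and give each edge at $i$ the weight $|z_i|$. Let $N$ be the set of right neighbors of $J_0$.

For every $j\le\kappa$, the first $j$ vertices have at most $4j$ repeated edges. The weights are nonincreasing, so summation by parts shows that the repeated edges of $J_0$ have total weight at most $4a$. The other edges of $J_0$ are the first edges at the vertices of $N$, and they have total weight at least $28a$.

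For $l\ge1$, every edge from $J_l$ to $N$ is repeated in $J_0\cup J_l$. There are at most $8\kappa$ such edges, and each has weight at most $\|z_{J_{l-1}}\|_1/\kappa$. Over all $l\ge1$, their total weight is at most $8\|z\|_1$.

At each vertex of $N$, the equation $Hz=0$ bounds the weight of the first edge by the total weight of the other edges. Summing over $N$ gives $28a\le4a+8\|z\|_1$, that is, $a\le\|z\|_1/3$. ∎
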